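# Testing Diophantine equations with polynomial diffusions: stationary distributions that no additive noise makes computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that additive noise need not make the long-term statistics of a polynomial differential equation computable. We construct one polynomial vector field with rational coefficients with the following property. For every non-degenerate additive Gaussian noise and every bounded perturbation of the drift, the resulting diffusion has a unique stationary distribution, and this distribution computes the halting problem. We also prove that the existence of a stationary distribution is undecidable, in fixed dimension and degree.

In particular, the conjecture of Braverman, Grigo and Rojas that non-computable phenomena are not robust in finite dimension fails for noisy systems on Euclidean space.

The proofs let the noise guess solutions of a Diophantine equation. A fast resonator checks the guesses, and each correct guess is converted into a controlled amount of stationary mass.

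## 1 Introduction

Polynomial ordinary differential equations (ODEs) can simulate Turing machines [GCB08], and many questions about their long-term behaviour are therefore undecidable. A recent example is Arnold's problem on the stability of an equilibrium, settled by Korda [Kor26]; see also [SLL26]. Computable dynamical systems can also have non-computable invariant measures [GHR11].

Such results are often regarded as artefacts of infinite precision, which noise should remove. Braverman, Grigo and Rojas proved a precise statement of this kind.

**Theorem 1.1** ([BGR12, Theorem A]). *Consider a computable map of a compact subset of $\mathbb R^d$, perturbed at each step by uniform noise in a ball of radius $\varepsilon$. For almost every $\varepsilon>0$, all ergodic measures of the perturbed system are computable.*

They conjectured that this is a general fact: "In finite-dimensional systems non-computable phenomena are not robust" [BGR12, Conjecture 2]. Robustness there means persistence under noise, and their test case is the computation of invariant measures. Later work obtained tight space bounds for Gaussian noise, again on compact domains [BRS17].

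We consider the standard noisy version of a polynomial ODE:
$$dX=\big(P(X)+b(X)\big)\,dt+\Sigma\,dW,\qquad X\in\mathbb R^d. \tag{1}$$
Here $P$ is a polynomial vector field with rational coefficients and $W$ is a $d$-dimensional Brownian motion. Call *perturbation* any pair $(b,\Sigma)$, where $b:\mathbb R^d\to\mathbb R^d$ is bounded and locally Lipschitz and $\Sigma$ is an invertible matrix. The basic case is $b=0$, $\Sigma=\sigma I$ with $\sigma>0$.

A *name* of a probability measure $\mu$ is a sequence of finitely supported rational measures, the $j$-th being within $2^{-j}$ of $\mu$ in the Prokhorov distance. The measure is *computable* if it has a computable name. It *computes* a set if some algorithm decides this set from any name of $\mu$.

First, we show that one drift resists all perturbations.

**Theorem 1.2.** *There exist $d$ and $P$ such that, for every perturbation:*

1. *the solutions of (1) do not explode, and (1) has a unique stationary distribution $\mu$;*
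2. *$\mu$ computes the halting problem, and in particular is not computable;*
3. *$\int\varphi(\lfloor|X|\rfloor)\,d\mu=\infty$ for every computable, non-decreasing, unbounded $\varphi:\mathbb N\to\mathbb N$.*

Second, we show that stochastic stability is undecidable.

**Theorem 1.3.** *There is an algorithm that maps each Turing machine $M$ to a polynomial vector field $P_M$, of fixed dimension and bounded degree, with the following property. For every perturbation, equation (1) with drift $P_M$ does not explode, and it has a stationary distribution if and only if $M$ halts on finitely many inputs.*

**Corollary 1.4.** *In some fixed dimension and degree, the existence of a stationary distribution for $dX=P(X)\,dt+dW$ is $\Sigma^0_2$-hard, even under the promise of non-explosion.*

**Remark 1.** The perturbations need not be small or computable. The noise acts on every coordinate, so the process visits every open set. No initial condition has to be prepared.

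**Remark 2.** Theorem 1.2 refutes the conjecture as it is stated, with no compactness assumption. Our state space is unbounded, and the theorem says nothing against the restriction of the conjecture to compact systems. We do not perturb the coefficients of $P$, as this would be an unbounded perturbation. We make no attempt to optimise the dimension or the degree.

**Related work.** On unbounded domains, Turing machines can be simulated in the presence of small bounded errors [GCB08], and non-computable basins of attraction can persist under small smooth perturbations [GZ24]. These results do not cover Brownian noise, which eventually leaves every error tolerance.

On the probabilistic side, Gamarnik proved that the stability of constrained random walks is undecidable [Gam02], as is the exact computation of their stationary probabilities [Gam07]. Stationarity of certain Hawkes processes is also undecidable [BK26]. The existence of stationary distributions for polynomial drifts has been studied through noise-induced stabilisation [AKM12, BHW12, HM15]. To our knowledge, neither undecidability nor non-computability was known for equations of the form (1).

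We borrow several ideas. Testing Diophantine equations with analytic functions goes back to Richardson [Ric68]. Replacing exact operations on integers by analytic ones, with a precision tied to the size of the data, is a technique of programming with ODEs [GCB08, BB23]. So is the fast cubic relaxation of a variable to a target [GCB08, Kor26]. Our way of producing power-law tails by an inversion is reminiscent of [HM15].

**Organisation.** Section 2 recalls some facts about diffusions. Section 3 estimates the probability of a guess. Section 4 constructs a rational function that tests guesses, and Section 5 turns it into a polynomial drift. Section 6 relates solutions to stationary mass. The theorems are proved in Section 7.

## 2 Some concepts related to diffusions

The generator of (1) is
$$L=(P+b)\cdot\nabla+\tfrac12\operatorname{tr}(\Sigma\Sigma^{\mathsf T}\nabla^2).$$
The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $P$ and on the perturbation, but never on the point or on the integer vector $n$ under consideration. We write $|B|$ for Lebesgue measure and identify $\mathbb C$ with $\mathbb R^2$.

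We use the following classical facts (see [Kha12, Chapters 3 and 4]). If (1) does not explode, its semigroup preserves bounded continuous functions, and its transition laws at positive times are equivalent to Lebesgue measure. Hence there is at most one stationary distribution. When it exists, it is ergodic and charges every non-empty open set.

**Lemma 2.1.** *Assume that (1) does not explode and has a stationary distribution $\mu$. Let $U$ be $C^2$ and let $F\ge0$ be $\mu$-integrable.*

1. *If $U\ge0$ and $LU\le F-\Lambda$ with $\Lambda\ge0$, then $\Lambda$ is $\mu$-integrable.*
2. *If $\nabla U$ is bounded and $LU\ge-F$, then $LU$ is $\mu$-integrable and $\int LU\,d\mu=0$.*

*Proof.* For 1, Dynkin's formula with localisation gives
$$\mathbf E\int_0^t\min(\Lambda,M)(X_s)\,ds\le U(X_0)+\mathbf E\int_0^tF(X_s)\,ds$$
from every starting point and for every $M$. Divide by $t$. The mean ergodic theorem gives $\int\min(\Lambda,M)\,d\mu\le\int F\,d\mu$. Now let $M\to\infty$.

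For 2, apply Itô's formula to the stationary process and divide by $t$. The term $(U(X_t)-U(X_0))/t$ tends to $0$ in probability. So does the martingale term, whose quadratic variation before division is $O(t)$. By Birkhoff's theorem, the remaining term tends to $\int LU\,d\mu\in(-\infty,+\infty]$. This integral is therefore $0$. ∎

We will force some coordinates to follow a function of the others. The next lemma shows that a speed chosen in advance suffices for every perturbation.

**Lemma 2.2** (Tracking). *Let $Y,Y'$ be disjoint groups of coordinates. Put $T=2+|Y|^2$ and $e=Y'-\Psi(Y)$, with $\Psi$ smooth. Assume that, for some $m\ge1$ and some function $J\ge0$,*
$$|\nabla\Psi|+|\nabla^2\Psi|\le CT^m,\qquad |P\cdot\nabla T|\le CT^m(1+|e|),$$
$$P\cdot\nabla|e|^2\le CT^m(1+|e|^3)-\tfrac14|e|^4-J.$$
*Then, for every perturbation, $L(T^{-8m}|e|^2)\le C-T^{-8m}J$.*

*Proof.* The first and second derivatives of $T^{-8m}$ are $O(T^{-8m})$. Those of $|e|^2$ are $O(T^{2m}(1+|e|))$. The product rule gives
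$$L(T^{-8m}|e|^2)\le T^{-8m}\Big(CT^{2m}(1+|e|^3)-\tfrac14|e|^4-J\Big).$$
By Young's inequality, $CT^{2m}(1+|e|^3)\le\frac14|e|^4+C'T^{8m}$. ∎

**Definition 2.3.** A real function is *admissible* if it equals $F_1/F_2$, where $F_1,F_2$ are polynomials with rational coefficients and $F_2\ge1$ everywhere. A complex function is admissible if its real and imaginary parts are.

Admissible functions and their derivatives have polynomial growth, with exponents depending only on the degrees of $F_1$ and $F_2$. They are closed under sums and products. Moreover, if $F=F_1/F_2$ is admissible and $F\ge T^{-m}$ with $T=2+|Y|^2$, then $1/F=T^mF_2/(T^mF_1)$ is admissible.

## 3 Some results about rare events

Fix $k\ge11$. The first coordinates of our system are $x\in\mathbb R^k$ and $r\in\mathbb R$. Writing $R=1+r^2$, the corresponding components of $P$ are
$$P_x=-x,\qquad P_r=R^3(1-|x|^2r). \tag{2}$$

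The guess made by the noise will be the inverse point $x/|x|^2$. Large guesses correspond to small values of $x$. The density of $x$ near $0$ is bounded above and below, so we will know the probability of a guess up to a constant factor, whatever the perturbation. The variable $r$ becomes large when $x$ is small, and will provide the precision needed to check the guess.

In this section, the starting point is deterministic and the other components of $P$ are arbitrary. Let $\tau$ be the explosion time, and put
$$\xi_t=\int_0^{\min(t,\tau)}b(X_s)\,ds+\Sigma W_t.$$
The equation $dx=-x\,dt+d\xi^x$ defines $x_t$ for all $t\ge 0$. By Girsanov's theorem, on $[0,1]$ there is a probability $\mathbf P_0$ under which $\xi=\Sigma\widetilde W$ for a Brownian motion $\widetilde W$, and
$$\mathcal D=\frac{d\mathbf P}{d\mathbf P_0}=\exp\Big(\int_0^1\vartheta\cdot d\widetilde W-\frac12\int_0^1|\vartheta|^2dt\Big),$$
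with $\vartheta$ adapted and bounded.

**Lemma 3.1.** *Almost surely, $x_t\ne0$ for all $t>0$. Moreover, for every Borel set $B\subset\mathbb R^k$ with $0<|B|<\infty$ and every event $\mathcal A\subset\{x_1\in B\}$ determined by time $1$,*
$$\mathbf P(x_1\in B)\le C|B|,\qquad \mathbf P(\mathcal A)\ge c\,\mathbf P_0(\mathcal A)^2/|B|.$$
*The constants do not depend on the starting point.*

*Proof.* Under $\mathbf P_0$, the process $\exp(t)x_t$ is a time-changed non-degenerate Brownian motion in dimension $k\ge2$. It avoids $0$ at positive times. The same change of measure works on any finite interval, which gives the first claim.

Put $t_j=1-2^{-j}$, $M_j=\int_{t_{j-1}}^{t_j}\vartheta\cdot d\widetilde W$ and $p_j=j(j+1)$, so that $\sum_{j\ge1}1/p_j=1$. Under $\mathbf P_0$, given the past at time $t_j$, the vector $x_1$ is Gaussian with covariance at least $c2^{-j}I$. Hence
$$\mathbf E_0\big[\exp(\pm p_jM_j)\,1_{x_1\in B}\big]\le C\,2^{jk/2}\,|B|\,\exp(Cp_j^22^{-j}).$$
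Both $\sum j/p_j^{\,}$ and $\sum p_j2^{-j}$ would have to converge for Hölder's inequality to conclude with these exponents. The first does not, so we apply the same estimate with
$$p_j=\Big(\sum_{l\ge1}l^{-3}\Big)j^3 .$$
Now $\sum1/p_j=1$ and both series converge. Hölder's inequality on finite products, followed by Fatou's lemma, gives
$$\mathbf E_0\big[\mathcal D^{\pm1}1_{x_1\in B}\big]\le C|B|.$$
The positive sign gives the upper bound. The lower bound follows from the negative sign and the Cauchy–Schwarz inequality
$$\mathbf P_0(\mathcal A)^2\le\mathbf E_0[\mathcal D1_{\mathcal A}]\;\mathbf E_0[\mathcal D^{-1}1_{\mathcal A}].\qquad∎$$

By the Markov property, in the absence of explosion, $x_t$ has a density bounded by $C$ for all $t\ge1$. The same holds for the $x$-marginal of a stationary distribution.

**Lemma 3.2.** *Assume that (1) does not explode. There is $\eta_0>0$ such that, for all large $\rho$, all Borel sets $B\subset\{|x|\le2/\rho\}$, and all starting points with $|x_0|<\eta_0$ and $r_0>1$,*
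$$\mathbf P(x_1\in B,\ r_1\ge\rho)\ge c|B|.$$

*Proof.* Under $\mathbf P_0$, the process $U_t=(x_t-\exp(-t)x_0,\ \xi^r_t)$ is centred Gaussian, with a law independent of the starting point. The vector $\zeta=x_1-\exp(-1)x_0$ is non-degenerate. Gaussian regression gives
$$U_t=U_t^\circ+K_t\zeta,$$
where $K_t$ is a smooth deterministic matrix and $U^\circ$ is independent of $\zeta$.

The process $U^\circ$ is centred Gaussian, with paths that are Hölder of every order below $1/2$. Thus it lives in the separable closure of the smooth functions in $C^{1/3}[0,1]$. A centred Gaussian measure on a separable Banach space charges every ball around $0$ [Bog98].

Let $\mathcal A$ be the event that $x_1\in B$ and that the $C^{1/3}$ seminorm of $U^\circ$ is at most $1/8$. By independence, $\mathbf P_0(\mathcal A)\ge c|B|$ for $\eta_0\le 1$. Lemma 3.1 gives $\mathbf P(\mathcal A)\ge c|B|$.

For $\eta_0$ small and $\rho$ large, the seminorm of $(x,\xi^r)$ on $\mathcal A$ is at most $1/4$. Therefore
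$$|\xi^r_t|\le\tfrac14,\qquad |x_t|^2\le 8\rho^{-2}+\tfrac18(1-t)^{2/3}.$$
Compare the $C^1$ function $r_t-\xi^r_t$ with
$$\lambda(t)=\big(1-t+(2\rho)^{-2}\big)^{-1/2},\qquad \lambda'=\lambda^3/2.$$
Initially $r_0>1>\lambda(0)$. At a first contact time, we would have $|r-\lambda|\le1/4$, and hence
$$|x|^2r\le2\lambda|x|^2\le32/\rho+\tfrac14\le\tfrac12,\qquad R>r+\tfrac14\ge\lambda.$$
The derivative of $r-\xi^r$ would be at least $R^3/2>\lambda'$, which is impossible at a first contact. So $r_1\ge2\rho-1/4\ge\rho$ on $\mathcal A$. ∎

## 4 Testing Diophantine equations with rational functions

Let $Q\in\mathbb Z[n_1,\dots,n_k]$ have degree at most $D$, where $D\ge1$. Its *solution set* and the *weight* of a vector are
$$\mathcal S=\{n\in\mathbb N^k:\ Q(n)=0,\ n_3=2^{n_2}\},\qquad p(n)=\frac1{1+n_1^2}.$$
We aim at a function whose mean, over random guesses, receives a contribution of order $p(n)$ from each $n\in\mathcal S$.

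Put $q=D+8$ and $\nu=k(q+1)$. Introduce a clock $v\in\mathbb C$, and define
$$\varepsilon=R^{-2\nu-4},\qquad a=\frac{x}{|x|^2+\varepsilon},\qquad A=2+|a|^2,$$
$$\delta=A^{-q},\qquad \omega=\Big(1-\frac1A\Big)\frac{v^2}{|v|^2+\varepsilon}.$$
The vector $a$ is the regularised guess. With $T=2+|x|^2+r^2+|v|^2$, we have
$$A\le T^{2\nu+5},\qquad A\le2+|x|^{-2},\qquad |\omega|\le1-1/A. \tag{3}$$
All these functions are admissible, and so are $1/(1-\omega)$ and $1/(1-\omega/2)$.

### 4.1 A resonator

An oscillator driven by a periodic signal responds strongly when its own frequency is an integer multiple of the driving frequency. The response we use is
$$\Phi(t,\delta,\omega)=\sum_{m\ge0}\frac{\delta\,\omega^m}{\delta+i(m-t)}.$$
Termwise differentiation gives
$$i\omega\,\partial_\omega\Phi=(it-\delta)\Phi+\frac{\delta}{1-\omega}. \tag{4}$$
Define $Z=(Z_0,\dots,Z_k)$ by
$$Z_j=\Phi(a_j,\delta,\omega)\quad(1\le j\le k),\qquad Z_0=\Phi(a_2,\delta,\omega/2).$$
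The derivatives of $\Phi$ of order at most two are $O(\delta^{-2}(1-|\omega|)^{-3})$. So those of $Z$, as a function of $(x,r,v)$, are bounded by a constant times a power of $T$.

The modulus of $Z_j$ detects whether $a_j$ is close to a natural number. Halving $\omega$ divides the $m$-th harmonic by $2^m$, so $Z_0$ provides the exponential.

**Lemma 4.1.** *Let $n_j$ be a natural number nearest to $a_j$, and put $\kappa_j=\delta/(\delta+i(n_j-a_j))$. Then*
$$|Z_j-\kappa_j\omega^{n_j}|\le2\delta A\quad(1\le j\le k),\qquad |Z_0-2^{-n_2}Z_2|\le4\delta A.$$
*If $|a_j-n_j|\le\delta A$ for all $j$, then also*
$$|Q(a)-Q(n)|+\big|(a_3Z_0-Z_2)-(n_32^{-n_2}-1)Z_2\big|\le CA^{-7}. \tag{5}$$

*Proof.* For $m\ne n_j$ we have $|m-a_j|\ge1/2$. These terms of the series add up to at most $2\delta/(1-|\omega|)\le2\delta A$. The same holds with $\omega/2$, which proves the first two bounds. In particular $|Z_j|\le2$.

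The first term of (5) is $O(\delta A^{D+1})=O(A^{-7})$. The second is the modulus of
$$a_3(Z_0-2^{-n_2}Z_2)+(a_3-n_3)2^{-n_2}Z_2,$$
which is $O(\delta A^2)=O(A^{-7})$. ∎

### 4.2 The test

Introduce coordinates $z=(z_0,\dots,z_k)\in\mathbb C^{k+1}$, which will track $Z$, and a memory $u\in\mathbb R$. Define
$$\Delta=Q(a)^2+|a_3z_0-z_2|^2,$$
$$\gamma=\prod_{j=1}^k\frac{|z_j|^2}{1+|z_j|^2}\cdot\frac1{1+A^7\Delta}\cdot\frac{|x|^2}{|x|^2+\varepsilon A^{q+2}}\cdot\frac1{1+A^{-4\nu}u^2},$$
$$g=p(a)\,(A\gamma)^\nu.$$
All factors of $\gamma$ lie in $[0,1]$. In order, they check that $a$ is nearly integral, that it nearly solves the equations, that it is close to $x/|x|^2$, and that the memory is not already full.

The function $g$ is admissible, and $0\le g\le A^\nu$. Write $g^\circ$ and $\gamma^\circ$ for the functions obtained by substituting $Z$ for $z$.

The maps $w\mapsto|w|^2/(1+|w|^2)$ and $w\mapsto1/(1+|w|^2)$ are Lipschitz on any Euclidean space. Hence $|\nabla_z\gamma|\le CA^4$, and
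$$|g-g^\circ|\le CA^{\nu+4}|z-Z|. \tag{6}$$

For $n\in\mathbb N^k$, write $A_n=2+|n|^2$ and $\delta_n=A_n^{-q}$. We first show that wrong guesses contribute a bounded amount.

**Lemma 4.2.** *There is a function $G\ge0$ of $x$ alone such that*
$$g^\circ\le C+G(x),\qquad \int_{\mathbb R^k}G\,dx\le C\sum_{n\in\mathcal S}p(n).$$

*Proof.* If $A\gamma^\circ\le1$, or if $A$ is below a fixed constant, then $g^\circ\le C$. Assume therefore that $A$ is large and that every factor of $\gamma^\circ$ exceeds $1/A$. Take $n$ and $\kappa_j$ as in Lemma 4.1.

The first factors give $|Z_j|>A^{-1/2}$. Lemma 4.1 then gives $|\kappa_j|\ge|Z_j|/2$, and so
$$|a_j-n_j|\le\delta/|\kappa_j|\le2\delta\sqrt A\le\delta A.$$
Thus (5) applies.

The next factor gives $\Delta<A^{-6}$, where $\Delta$ is evaluated at $Z$. Suppose that $n\notin\mathcal S$. Then either $|Q(n)|\ge1$, or
$$|n_32^{-n_2}-1|\ge\frac1{2n_3+2}\ge\frac1A.$$
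In both cases (5) gives $\sqrt\Delta\ge A^{-3/2}-CA^{-7}\ge A^{-2}$, a contradiction. So $n\in\mathcal S$.

The next factor gives $x\ne0$ and $\varepsilon/|x|^2<A^{-q-1}$. Hence $\iota=x/|x|^2$ satisfies $|\iota-a|=|a|\varepsilon/|x|^2\le\delta$. In particular $|\iota-n|\le1/2$ and $n\ne0$.

The quantities $A,\delta,p(a)$ are comparable to $A_n,\delta_n,p(n)$. Therefore
$$g^\circ\le p(a)A^\nu\prod_{j=1}^k4|\kappa_j|^2\le C\,p(n)A_n^\nu\prod_{j=1}^k\frac1{1+(\iota_j-n_j)^2/\delta_n^2}.$$
Let $G$ be the sum, over non-zero $n\in\mathcal S$, of the last expression restricted to $|\iota-n|\le1/2$. On this region $dx=|\iota|^{-2k}d\iota\le CA_n^{-k}d\iota$. The term indexed by $n$ thus has integral at most
$$Cp(n)A_n^{\nu-k}(\pi\delta_n)^k=C'p(n).\qquad∎$$

Conversely, correct guesses are rewarded. For $n\ne0$, let $B_n\subset\mathbb R^k$ be the ball of centre $n/|n|^2$ and radius $A_n^{-q-1}$. Its volume is a constant times $A_n^{-\nu}$.

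**Lemma 4.3.** *There is $c_1>0$ such that the following holds for all large $n\in\mathcal S$, with $H_n=c_1p(n)A_n^\nu$. If*
$$x\in B_n,\qquad r\ge|n|,\qquad |v|\ge A_n^{-\nu-1},\qquad |u|\le A_n^{2\nu},$$
*then $g^\circ\ge2H_n$.*

*Proof.* We have $1/(2|n|)\le|x|\le2/|n|$ and $\varepsilon\le CA_n^{-2\nu-4}$. With $\iota=x/|x|^2$,
$$|\iota-n|=\frac{|n|}{|x|}\,\Big|x-\frac n{|n|^2}\Big|\le2\delta_n,\qquad |a-\iota|\le\frac{\varepsilon}{|x|^3}\le\delta_n.$$
So $A/A_n\to1$ as $|n|\to\infty$. For large $n$ we get $|a_j-n_j|\le4\delta$, and hence $|\kappa_j|\ge1/5$.

Next, $\varepsilon/|v|^2\le CA_n^{-2}\le1/A$. Hence $|\omega|\ge1-2/A$, and $|\omega|^{n_j}\ge1-2|n|/A\ge1/2$. Lemma 4.1 gives $|Z_j|\ge1/11$, and (5) gives $\Delta\le CA^{-14}$.

Finally, $\varepsilon A^{q+2}\le|x|^2$ and $A^{-4\nu}u^2\le2$. Every factor of $\gamma^\circ$ is thus bounded below by a positive constant. ∎

## 5 Converting the test into a polynomial drift

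It remains to make $z$ follow $Z$, and to store the rewards. The memory $u$ should grow when $g>1$ and decay otherwise. Its decay must be slow, so that a rare reward is remembered for a long time. Yet the speed of decay must tend to infinity with $|u|$, in order to overcome every bounded perturbation.

We use a speed of order $|u|^{1/3}$. Let $h$ be the inverse of $t\mapsto t+t^3$. A last coordinate $y\in\mathbb R$ will track
$$\Psi=(1-g)h(u).$$

The state is $X=(x,r,v,z,u,y)$, so that $d=3k+7$. The drift consists of (2) and
$$\begin{aligned}
P_v&=-v+\tfrac i2Nv,\\
P_{z_j}&=-|z|^2z_j+N\Big((ia_j-\delta)z_j+\frac\delta{1-\omega}\Big)\qquad(1\le j\le k),\\
P_{z_0}&=-|z|^2z_0+N\Big((ia_2-\delta)z_0+\frac\delta{1-\omega/2}\Big),\\
P_u&=-y,\\
P_y&=N_1\big((1-g)^3u-(1-g)^2y-y^3\big).
\end{aligned}\tag{7}$$

The speed $N$ is a power of $T$ times a common denominator, at least $1$, of the admissible functions in the equations for $z$. The speed $N_1$ is a power of $T_1=2+|(x,r,v,z,u)|^2$ times the cube of the denominator of $g$. Thus $P$ is polynomial, with rational coefficients.

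Write $e=z-Z$ and $f=y-\Psi$ for the tracking errors, and put
$$\Lambda=|x|^2+|v|^2+|r|+A^{2\nu+8}|e|^2+\tfrac14f^4.$$
By (6), $|g-g^\circ|^2\le C\Lambda$.

**Lemma 5.1.** *The powers in $N$ and $N_1$, and integers $m,m_1$, can be chosen depending only on $k$ and $D$ so that the following holds. For every perturbation, the function*
$$\mathcal U=|x|^2+|v|^2+\log R+T^{-8m}|e|^2+T_1^{-8m_1}f^2$$
*satisfies*
$$L\mathcal U\le C(1+|x|^{-10})-\Lambda. \tag{8}$$

*Proof.* The term $\frac i2Nv$ preserves $|v|$. So $L(|x|^2+|v|^2)\le C-|x|^2-|v|^2$.

We have $L\log R\le C+2rR^2(1-|x|^2r)$. The last term is at most $-|r|$ if $r\le0$ or $|x|^2r\ge2$. Otherwise it is at most $C(1+|x|^{-10})-|r|$.

Consider now $e$. Let $P'$ be the vector field $(-x,P_r,-v)$ on the coordinates $(x,r,v)$. The rotation $\frac i2Nv$ preserves $T$, $a$ and $\delta$, and moves $\omega$ with velocity $iN\omega$. By (4), the inhomogeneous terms multiplied by $N$ cancel in the equation for $e$:
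$$P\cdot\nabla e_j=N(ia_j-\delta)e_j-|z|^2z_j-P'\cdot\nabla Z_j,$$
where $a_0$ stands for $a_2$. Using the inequality
$$\operatorname{Re}\langle|z|^2z-|Z|^2Z,\ z-Z\rangle\ge\tfrac14|z-Z|^4,$$
we obtain
$$P\cdot\nabla|e|^2\le-2N\delta|e|^2-\tfrac12|e|^4+2|e|\big(|Z|^3+|P'\cdot\nabla Z|\big).$$
Also $P\cdot\nabla T=P'\cdot\nabla T$. Lemma 2.2 therefore applies with $J=2N\delta|e|^2$ and an exponent $m$ *independent of $N$*. By (3), we can choose $N$ with $N\delta\ge T^{8m}A^{2\nu+8}$. This gives
$$L(T^{-8m}|e|^2)\le C-A^{2\nu+8}|e|^2.$$

Finally, consider $f$. Since $\Psi^3+(1-g)^2\Psi=(1-g)^3u$, we have
$$P_y=-N_1\big(y^3-\Psi^3+(1-g)^2f\big),\qquad\text{hence}\qquad 2fP_y\le-\tfrac12N_1f^4.$$
The functions $h'$ and $h''$ are bounded, and $P_u=-\Psi-f$. No component other than $P_u$ and $P_y$ involves $y$. So $P\cdot\nabla\Psi$ and $P\cdot\nabla T_1$ are bounded by $C(1+|f|)$ times a power of $T_1$.

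As $N_1\ge1$, Lemma 2.2 applies with $J=N_1f^4/4$ and an exponent $m_1$ independent of $N_1$. Choosing $N_1\ge T_1^{8m_1}$ gives $L(T_1^{-8m_1}f^2)\le C-f^4/4$.

All exponents used depend only on degrees, and hence only on $k$ and $D$. ∎

The content of the memory is measured by the time it takes to decay. Define
$$V(u)=\int_0^u\frac{h}{1+h^2},\qquad \theta=\frac{h(u)^2}{1+h(u)^2}.$$
Then $V\ge0$, and $V(u)\ge c|u|^{2/3}$ for $|u|\ge1$. The functions $V'$, $V''$ and $1-\theta$ are bounded and tend to $0$ at infinity. Also $\theta\ge1/2$ for $|u|\ge2$.

Let $\sigma_u^2>0$ be the diagonal entry of $\Sigma\Sigma^{\mathsf T}$ corresponding to $u$. Since $P_u=(g-1)h(u)-f$,
$$LV=(g-1)\theta+(b_u-f)V'+\tfrac12\sigma_u^2V''. \tag{9}$$

**Remark 3.** For large $|u|$, formula (9) describes a queue with arrival rate $g$ and service rate $1$. The mean of $g^\circ$ may exceed $1$ for some perturbations. The last factor of $\gamma$ deals with this: it switches off the rewards of any finite set of solutions once $|u|$ is large enough.

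**Lemma 5.2.** *For every $Q$ and every perturbation, the solutions of (1) do not explode.*

*Proof.* A bound on $\mathcal U+V$ bounds successively $(x,r,v,u)$, then $e$ and $z$, then $f$ and $y$. So $\mathcal U+V$ tends to infinity with $|X|$.

By (3), (8), (9) and $g\le A^\nu$, the function $L(\mathcal U+V)$ is bounded above on $\{|x|\ge\eta\}$ for each $\eta>0$. Fix $s>0$, and let $\tau_\eta$ be the first time after $s$ at which $|x|\le\eta$. On $\{\tau>s\}$, Dynkin's formula excludes explosion before $\tau_\eta$.

By Lemma 3.1, $\tau_\eta\to\infty$ almost surely as $\eta\to0$. Thus $\tau=\infty$ almost surely on $\{\tau>s\}$. Since $\tau>0$, letting $s\to0$ concludes the proof. ∎

## 6 Converting solutions into stationary mass

We first prove that a finite total weight gives stability.

**Proposition 6.1.** *If $\sum_{n\in\mathcal S}p(n)<\infty$, then (1) has a stationary distribution for every perturbation.*

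*Proof.* Start at the origin, and condition on $X_1$ lying in some fixed ball. Let $\mu_t$ be the average of the conditional laws of $X_s$ over $s\in[1,1+t]$. By Lemma 3.1, the $x$-marginals of the $\mu_t$ have uniformly bounded densities.

Since $k\ge11$, the function $|x|^{-10}$ is locally integrable. So (8) and Dynkin's formula give
$$\sup_{t\ge1}\int\Lambda\,d\mu_t<\infty. \tag{10}$$

By (9), $LV\le\Gamma-1$, where
$$\Gamma=g+(1-\theta)+(C+|f|)|V'|+C|V''|.$$
As $V\ge0$, Dynkin's formula gives $\liminf_{t\to\infty}\int\Gamma\,d\mu_t\ge1$.

By Lemma 4.2, $\Gamma\le C+G(x)+C\sqrt\Lambda$ with $G\in L^1(\mathbb R^k)$. The density bound and (10) show that $\Gamma$ is uniformly integrable with respect to $(\mu_t)_{t\ge1}$. Hence there is $\eta>0$ with $\mu_t(\Gamma\ge1/2)\ge2\eta$ for large $t$. By (10), for a suitable $M$, the set
$$\mathcal K=\{\Gamma\ge1/2,\ \Lambda\le M\}$$
satisfies $\mu_t(\mathcal K)\ge\eta$ for large $t$.

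This set is compact. Indeed, on $\{\Lambda\le M\}$ the quantities $x,r,v,A,e,f$ are bounded. Since $g\le A^\nu/(1+A^{-4\nu}u^2)$, the function $\Gamma$ tends to $0$ there as $|u|\to\infty$, uniformly. So $u$ is bounded on $\mathcal K$, and then so are $z$ and $y$.

Some sequence $\mu_{t_j}$ with $t_j\to\infty$ therefore converges vaguely to a non-zero finite measure $\mu$. Let $(\Pi_s)$ be the semigroup, and let $F\ge0$ be continuous with compact support. As $\Pi_sF$ is continuous and non-negative,
$$\int\Pi_sF\,d\mu\le\liminf_j\int\Pi_sF\,d\mu_{t_j}=\int F\,d\mu.$$
So $\mu\Pi_s\le\mu$. By non-explosion these two measures have the same mass, so they are equal. It remains to normalise $\mu$. ∎

Conversely, each solution leaves a trace in the tail of the stationary distribution, and the size of this trace depends only on its weight.

**Proposition 6.2.** *Let $Q$ and the perturbation be arbitrary. If $\mu$ is a stationary distribution, there is $c>0$ such that*
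$$\mu(|X|\ge|n|)\ge c\,p(n)^2\qquad\text{for all }n\in\mathcal S.$$

*Proof.* As $\mu$ charges every open set, it suffices to consider large $n\in\mathcal S$. Recall that $H_n=c_1p(n)A_n^\nu\ge c_1A_n^{\nu-1}$.

*Step 1: three estimates.* The $x$-marginal of $\mu$ has bounded density. By (8) and Lemma 2.1(1), $\Lambda$ is integrable. In particular,
$$\int\big(|v|^2+|g-g^\circ|^2+f^4\big)\,d\mu<\infty. \tag{11}$$

By (9), $LV\ge-C-|f|$. So $LV$ is integrable, by Lemma 2.1(2). For the stationary process, Itô's formula then gives
$$\mathbf E\,|V(u_1)-V(u_0)|<\infty. \tag{12}$$

For $\eta>0$, the function $U=(\eta^2+|v|^2)^{1/2}$ is convex, with gradient bounded by $1$. Its Hessian in $v$ is at least $I/(3\eta)$ where $|v|\le\eta$. Hence
$$LU\ge(c/\eta)1_{|v|\le\eta}-C-|v|,$$
with constants independent of $\eta$. Lemma 2.1(2) yields
$$\mu(|v|\le\eta)\le C\eta. \tag{13}$$

*Step 2: the solution $n$ is guessed and rewarded.* The open set $O=\{|x|<\eta_0,\ r>1,\ |u|<1\}$ has positive measure. By Lemma 3.2, the stationary process satisfies
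$$\mathbf P(X_0\in O,\ x_1\in B_n,\ r_1\ge|n|)\ge cA_n^{-\nu}.$$
We remove three events:

- $|v_1|<A_n^{-\nu-1}$, of probability $O(A_n^{-\nu-1})$ by (13);
- $|u_0|<1$ and $|u_1|>A_n^{2\nu}$, of probability $O(A_n^{-4\nu/3})$ by (12);
- $|g-g^\circ|(X_1)>H_n$, of probability $O(A_n^{2-2\nu})$ by (11).

All three probabilities are $o(A_n^{-\nu})$. On what remains, Lemma 4.3 gives $g(X_1)\ge H_n$. Thus
$$\mu(x\in B_n,\ g\ge H_n)\ge cA_n^{-\nu}. \tag{14}$$

*Step 3: the reward quickly makes the memory large.* We claim that
$$\mathcal B=\{x\in B_n,\ g\ge H_n,\ |u|\le2|n|\}\quad\text{satisfies}\quad\mu(\mathcal B)=o(A_n^{-\nu}). \tag{15}$$

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Put $\eta=H_n^{-1/2}\le1$, and define $\psi$ by
$$\psi(0)=0,\qquad \psi'(u)=\frac{u}{\sqrt{\eta^2+u^2}}\Big(1-\chi\Big(\frac u{2|n|}\Big)\Big).$$
Then
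$$0\le\psi\le4|n|,\qquad |\psi'|\le1,\qquad 0\le h\psi'\le4|n|,\qquad \psi''\ge-C.$$
Moreover, $\psi''\ge1/(3\eta)$ for $|u|\le\eta$. For $\eta\le|u|\le2|n|$, we have $\psi''\ge0$ and $h\psi'\ge\eta/3$. Hence $g\,h\psi'+\frac12\sigma_u^2\psi''\ge c\sqrt{H_n}$ on $\mathcal B$.

Let $2B_n$ be the ball with the same centre as $B_n$ and twice its radius. Choose a smooth $\beta(x)\in[0,1]$, equal to $1$ on $B_n$ and supported in $2B_n$, with first and second derivatives $O(A_n^{2q+2})$. Using $P_u=(g-1)h-f$, we obtain
$$L(\beta\psi)\ge c\sqrt{H_n}\,1_{\mathcal B}-\big(CA_n^{2q+3}+|f|\big)1_{x\in2B_n}.$$
The gradient of $\beta\psi$ is bounded, so Lemma 2.1(2) applies. We have $\mu(x\in2B_n)\le CA_n^{-\nu}$. By Hölder's inequality and (11),
$$\mu(\mathcal B)\le CA_n^{-(\nu-1)/2}\big(A_n^{2q+3-\nu}+A_n^{-3\nu/4}\big).$$
As $\nu\ge11(q+1)$, both terms are $o(A_n^{-\nu})$. This proves (15).

Together, (14) and (15) give
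$$\int_{|u|\ge2|n|}g\,d\mu\ge cH_nA_n^{-\nu}=c'p(n). \tag{16}$$

*Step 4: what enters the memory must leave it.* Define $V_n$ by $V_n(0)=0$ and $V_n'(u)=V'(u)\chi(u/|n|)$. As in (9),
$$LV_n\ge\tfrac12g\,1_{|u|\ge2|n|}-(C+|f|)1_{|u|\ge|n|}.$$
Lemma 2.1(2), Hölder's inequality and (11) give
$$\int_{|u|\ge2|n|}g\,d\mu\le C\,\mu(|u|\ge|n|)^{3/4}.$$
By (16), $\mu(|u|\ge|n|)\ge c\,p(n)^{4/3}\ge c\,p(n)^2$. ∎

## 7 Proofs and applications

Every solution contributes its weight, so we need a representation of enumerable sets that does not repeat solutions.

**Theorem 7.1** (Matiyasevich [Mat74]). *For every computably enumerable set $E\subset\mathbb N^j$, there is an integer polynomial $Q_0(s,t_1,\dots,t_l)$ with the following property. For $s\in\mathbb N^j$, the system*
$$Q_0(s,t_1,\dots,t_l)=0,\qquad t_2=2^{t_1}$$
*has exactly one solution in $\mathbb N^l$ if $s\in E$, and none otherwise.*

**Remark 4.** A recent preprint [OAI26] removes the exponential from this statement. We do not use it, since $z_0$ handles the exponential.

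**Proof of Theorem 1.2.** Apply Theorem 7.1 to the halting set $E\subset\mathbb N$, and let $n=(s,t_1,\dots,t_l,\dots)$. Take for $Q$ the sum of $Q_0^2$ and the squares of enough dummy variables to have $k\ge11$. Then $n\mapsto n_1$ is a bijection from $\mathcal S$ onto $E$, so
$$\sum_{n\in\mathcal S}p(n)\le\sum_{s\ge0}\frac1{1+s^2}<\infty.$$
Let $P$ be given by (2) and (7). Point 1 follows from Lemma 5.2, Proposition 6.1 and the uniqueness recalled in Section 2.

For point 2, fix a rational $c>0$ for which Proposition 6.2 holds. From a name of $\mu$, we can approximate the integrals of the bounded Lipschitz functions
$$F_\rho(X)=\min\big(1,\max(0,|X|-\rho)\big),\qquad\rho\in\mathbb N.$$
These integrals tend to $0$. Given $s$, we can therefore find $\rho$ with
$$\mu(|X|\ge\rho+1)\le\int F_\rho\,d\mu<\frac c{(1+s^2)^2}.$$
By Proposition 6.2, any $n\in\mathcal S$ with $n_1=s$ has $|n|<\rho+1$. A finite search now decides whether $s\in E$.

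For point 3, suppose that the integral is at most an integer $M$. Markov's inequality gives $\mu(|X|\ge\rho+1)\le M/\varphi(\rho+1)$ whenever $\varphi(\rho+1)>0$. We could then compute a suitable $\rho$ from $s$ without any oracle, and so decide $E$. This is impossible. ∎

**Proof of Theorem 1.3.** Apply Theorem 7.1 to the set of pairs $(M,s)$ such that machine $M$ halts on input $s$. For a given $M$, take unknowns $n=(n_1,t_1,\dots,t_l,s,\dots)$. Let $Q_M$ be the sum of $n_1^2$, of $Q_0(M,s,t)^2$, and of the squares of the dummy variables.

The number of variables and the degree bound do not depend on $M$. By Lemma 5.1, neither do the exponents in (7). So $P_M$ is computable from $M$, in fixed dimension and bounded degree. It gives no explosion, by Lemma 5.2.

The set $\mathcal S$ is in bijection with the set of inputs on which $M$ halts, and $p=1$ on $\mathcal S$. If $\mathcal S$ is finite, Proposition 6.1 provides a stationary distribution. If $\mathcal S$ is infinite, a stationary distribution would satisfy $\mu(|X|\ge|n|)\ge c$ for arbitrarily large $|n|$, by Proposition 6.2. No probability measure has this property. ∎

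Corollary 1.4 follows, because finiteness of the domain of a machine is $\Sigma^0_2$-complete [Soa87].

**Remark 5.** Stochastic stability is usually established by exhibiting a Lyapunov function, and systematic ways of constructing such functions have been proposed [AKM12]. By Corollary 1.4, the rational polynomial drifts with a stationary distribution are not computably enumerable. Hence no sound system of finite, algorithmically checkable certificates covers all of them.
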